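# Derivative processes of all orders for nonlinear locally stationary processes that contract in mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary approximation of a time-varying Markov recursion exists when the recursion contracts in $L^q$. Dahlhaus, Richter and Wu obtained a continuously differentiable modification of it under a stronger contraction condition, imposed on the global Lipschitz constant. We show that for $q\ge1$ the weaker condition suffices: a $C^k$ recursion whose derivatives have a logarithmic moment has a $C^k$ stationary approximation. For every $q<1$ we construct a smooth contracting recursion for which all modifications are nowhere continuous. When the derivatives of the recursion have $q$ moments, the $j$-th derivative process lies in $L^{q/j}$ and, for $q>1$ and $k\ge2$, its supremum lies in $L^{(q-1)/j}$. Both exponents are optimal.

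## 1 Introduction

Bias calculations for a locally stationary process require control of how its stationary approximation changes with rescaled time. Derivative processes provide this control. They were introduced for ARCH models by Dahlhaus and Subba Rao (2006) and studied for random coefficient models by Subba Rao (2006). Dahlhaus, Richter and Wu (2019), cited below as DRW, treat the general recursion
$$
X_t(u)=G_{\varepsilon_t}\big(X_{t-1}(u),\dots,X_{t-p}(u),u\big),\qquad t\in\mathbb Z,\ u\in[0,1],\tag{1.1}
$$
with i.i.d. innovations $\varepsilon_t$.

Let $q>0$, $q'=q\wedge1$ and $|z|_\chi=(\sum_i\chi_i|z_i|^{q'})^{1/q'}$, where $\chi_i\ge0$ and $\sum_i\chi_i<1$. A stationary solution of (1.1) exists if $\sup_u\|G_{\varepsilon_0}(0,u)\|_q<\infty$ and
$$
\sup_u\sup_{y\ne y'}\frac{\|G_{\varepsilon_0}(y,u)-G_{\varepsilon_0}(y',u)\|_q}{|y-y'|_\chi}\le1.\tag{L1}
$$
Theorem 4.8 of DRW gives a $C^1$ modification of $u\mapsto X_t(u)$ under the stronger condition
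$$
\Big\|\sup_u\sup_{y\ne y'}\frac{|G_{\varepsilon_0}(y,u)-G_{\varepsilon_0}(y',u)|}{|y-y'|_\chi}\Big\|_q\le1,\tag{L2}
$$
together with a condition (L3). The latter requires, among other things, first derivatives that are Lipschitz in $y$ and, unless $G$ is affine, a second contraction at exponent $q/2$. Their Proposition 7.3 moves the supremum over $u$, but not the one over $y,y'$, out of the norm in the construction of a continuous modification. Their Remark 4.3 suggests that with all suprema outside one obtains differentiability in $L^q$. Higher derivatives are only discussed informally.

Pathwise derivatives of recursions with respect to a parameter also appear in Straumann and Mikosch (2006), again under a condition on global Lipschitz constants. Other work differentiates the invariant law instead of the paths. Truquet (2020) does so to all orders under conditions on the transition kernels, and Fu (2026) does so for affine maps that contract on average. Kristensen and Lee (2019) avoid derivative processes by using local polynomial estimators.

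This paper determines for which $q$ the condition (L1) is enough for the almost sure calculus.

1. For $q\ge1$ it is enough, for derivatives of every order. For every $q>0$, a continuous modification is automatically as smooth as the recursion.
2. For every $q<1$ it is not enough, even for continuity at a single random point.
3. Under (L1), the optimal moment exponent for the $j$-th derivative is $q/j$ at a fixed $u$. For its supremum over $u$ it is $(q-1)/j$.

Several ideas in the proofs have precedents. Estimating the expected length of an image curve is the method of Steinsaltz (1999). The passage from continuity to uniform contraction is an elementary case of the principle behind semi-uniform ergodic theorems (Sturman and Stark 2000; Jäger and Keller 2016). Suprema of derivatives of stochastic flows are estimated from pointwise moments by van Bargen, Scheutzow and Wasserroth (2011). To reach the endpoint $q=1$ we show that jumps cannot persist. To reach the exponent $(q-1)/j$ we use a maximal inequality with respect to the arc length of past curves.

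Section 2 states the existence and moment theorems, and Section 3 their optimality. Section 4 gives an application and Section 5 some concluding remarks. The main proofs are in Section 6.

## 2 Derivative processes under contraction in mean

We work with a vector recursion
$$
Y_t(u)=F_t(Y_{t-1}(u),u),\qquad F_t=F_{\varepsilon_t}:\mathbb R^d\times[0,1]\to\mathbb R^d,\tag{2.1}
$$
where $F$ is jointly measurable. Model (1.1) is the case $F_\varepsilon(y,u)=(G_\varepsilon(y,u),y_1,\dots,y_{p-1})$. Put $\mathcal F_t=\sigma(\varepsilon_s:s\le t)$ and
$$
F^u_{s,t}=F_t(\cdot,u)\circ\dots\circ F_{s+1}(\cdot,u).
$$
We write $|\cdot|$ for Euclidean and operator norms.

**Assumption 2.1.** Let $q>0$ and $k\ge1$. Below, $\Lambda_t=\Lambda(\varepsilon_t)\ge1$ and $M\ge0$ is a constant.

**(A1)** We have $\sup_u\|F_0(0,u)\|_q<\infty$, and there are $C<\infty$ and $\rho\in(0,1)$ such that
$$
\|F^u_{0,n}(y)-F^u_{0,n}(y')\|_q\le C\rho^n|y-y'|\qquad\text{for all }n,u,y,y'.
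$$

**(A2)** Each $F_\varepsilon$ is $C^k$, $\mathbb E\log\Lambda_0<\infty$, and
$$
|\partial_yF_t|\le\Lambda_t,\qquad|\partial_uF_t|\le\Lambda_t(1+|y|),\qquad|\partial_y^i\partial_u^lF_t|\le\Lambda_t(1+|y|)^M\quad(2\le i+l\le k).
$$

**(A3)** Each $F_\varepsilon$ is $C^k$, $\Lambda_0\in L^q$, and
$$
|\partial_y^i\partial_u^lF_t|\le\Lambda_t(1+|y|)^l\qquad(1\le i+l\le k).
$$

**Remark 2.2.** (i) Condition (A3) implies (A2) and is used only for moment bounds.

(ii) Condition (L1), which we always take to include the moment bound on $G_{\varepsilon_0}(0,u)$, implies (A1). Indeed, the $q'$-th powers $z_t$ of the $L^q$ distances between two solutions satisfy $z_t\le\sum_i\chi_iz_{t-i}$.

(iii) The conditions (L2), (L3) of DRW imply (A3) with $k=1$. Applying the argument in (ii) to Lipschitz constants shows that they also imply
$$
\big\|\sup_{y,u}|\partial_yF^u_{0,n}(y)|\big\|_q\le C\rho^n.\tag{2.2}
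$$

**The stationary approximation.** Under (A1), successive differences of $F^u_{t-n,t}(0)$ are $O(\rho^n)$ in $L^q$, uniformly in $u$. These iterates are therefore bounded in $L^q$, and for each $u$ they converge a.s. and in $L^q$ to a stationary adapted solution $Y_t(u)$ of (2.1). This is the standard construction; see Wu and Shao (2004). The solution is unique, since any stationary adapted solution $Z_t$ satisfies
$$
\mathbb E\big[|Z_0-F^u_{-n,0}(0)|^q\mid\mathcal F_{-n}\big]\le(C\rho^n|Z_{-n}|)^q\to0\quad\text{in probability.}
$$

**The derivative recursions.** Define
$$
A_t(u)=\partial_yF_t(Y_{t-1}(u),u),\qquad\Phi_{s,t}(u)=A_t(u)\cdots A_{s+1}(u).
$$
Formal differentiation of (2.1) gives, for $1\le j\le k$,
$$
D^{(j)}_t=A_tD^{(j)}_{t-1}+H^{(j)}_t.\tag{2.3}
$$
Here $H_t^{(1)}=\partial_uF_t(Y_{t-1},u)$. In general $H^{(j)}_t$ is the linear combination, prescribed by the chain rule, of terms
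$$
\partial_y^i\partial_u^lF_t(Y_{t-1},u)\big[D^{(j_1)}_{t-1},\dots,D^{(j_i)}_{t-1}\big],\qquad l+j_1+\dots+j_i=j,\quad1\le j_r<j.\tag{2.4}
$$
The candidate solution is
$$
D^{(j)}_t(u)=\sum_{n\ge0}\Phi_{t-n,t}(u)H^{(j)}_{t-n}(u).\tag{2.5}
$$

**Theorem 2.3 (Existence of derivative processes).** *Assume (A1) and (A2).*

*(i) If $q\ge1$, then $u\mapsto Y_t(u)$ has a $C^k$ modification.*

*(ii) For every $q>0$, it has a $C^k$ modification if and only if it has a continuous one.*

*Whenever it exists, this modification is a stationary ergodic adapted sequence in $C^k([0,1],\mathbb R^d)$. Almost surely, for $1\le j\le k$, the series (2.5) converges uniformly in $u$ and equals $\partial_u^jY_t(u)$. For each $u$ it is the unique stationary solution of (2.3).*

**Moments and dependence.** Let $Z_n^*$ be obtained from $Z_n$ by replacing $\varepsilon_0$ with an independent copy. We use the functional dependence measure of Wu (2005),
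$$
\delta^Z_s(n)=\sup_u\|Z_n(u)-Z_n^*(u)\|_s.
$$

**Theorem 2.4 (Moments of derivative processes).** *Assume (A1) and (A3), and let $1\le j\le k$.*

*(i) The series (2.5) converges in $L^{q/j}$, and $u\mapsto D^{(j)}_0(u)$ is continuous, hence bounded, in $L^{q/j}$. Moreover $D^{(1)}_0$ is the derivative of $u\mapsto Y_0(u)$ in $L^q$.*

*(ii) Suppose that $j<k$, or that each derivative $g$ of $F_t$ of order $k$ satisfies*
$$
|g(y,u)-g(y',u)|\le\Lambda_t(1+|y|+|y'|)^M|y-y'|.\tag{2.6}
$$
*Then $\delta_s^{D^{(j)}}(n)$ decays geometrically for every $s<q/j$.*

*(iii) If $q>1$ and $k\ge2$, then $\sup_u|\partial_u^jY_0(u)|\in L^{(q-1)/j}$.*

*(iv) If (2.2) holds, then for every $q>0$ there is a $C^k$ modification, and $\sup_u|\partial_u^jY_0(u)|\in L^{q/j}$.*

Part (iv) with $k=1$ contains the differentiability and supremum assertions of DRW's Theorem 4.8.

**Remark 2.5.** For $j=1$, DRW state the dependence bound at $s=q$. In the present class this endpoint can fail (Example 3.3). The endpoint $s=q/j$ does hold if $\Lambda_0$ and $F_0(0,0)$ lie in $L^{q_1}$ for some $q_1>q$. To see this, interpolate (A1) with the $L^{q_1}$ bound $\|\Lambda_0\|_{q_1}^n|y-y'|$. This gives (A1) for an exponent slightly above $q$, to which (ii) applies.

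## 3 Optimality of the conditions

One family of scalar models shows that all the exponents above are sharp. Fix $\psi\in C^\infty(\mathbb R)$ with support in $[0,5]$, with $|\psi'|\le1$, and with $\psi'=1$ on $[1,2]$. Given $q>0$ and $L\ge4$, put $w=L^{-q}/20$. Let $\varphi$ be the 1-periodic function equal to $Lw\,\psi(x/w)$ on $[0,1]$. Consider
$$
X_t(u)=u+\varphi\big(X_{t-1}(u)+\varepsilon_t\big),\qquad\varepsilon_t\ \text{uniform on }[0,1].\tag{3.1}
$$
The function $\varphi$ is $L$-Lipschitz and vanishes outside $[0,5w]+\mathbb Z$. Hence
$$
\mathbb E|\varphi(y+\varepsilon_0)-\varphi(y'+\varepsilon_0)|^q\le10wL^q|y-y'|^q=\tfrac12|y-y'|^q,
$$
so (L1) holds. The recursion function and each of its derivatives are bounded, so (A3) holds for every $k$.

**Theorem 3.1 (Sharpness).** *In model (3.1), each of the following holds when $L$ is large enough, depending on $q,j,r$.*

*(i) If $q<1$, every modification of $u\mapsto X_0(u)$ is almost surely discontinuous at every point of $[0,1]$.*

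*(ii) If $q\ge1$ and $r>(q-1)/j$, then $\mathbb E\sup_u|\partial_u^jX_0(u)|^r=\infty$.*

*(iii) If $q>0$ and $r>q/j$, then $\mathbb E|D^{(j)}_0(u)|^r=\infty$ for every $u$.*

By Theorem 2.4(i), the nowhere continuous process in (i) is continuously differentiable in $L^q$.

**Example 3.2 (The logarithmic moment is needed).** Let $X_t(u)=X_{t-1}(u)/2+\tanh(\varepsilon_tu)$, with $\varepsilon_t\ge1$ and $\mathbb E\log\varepsilon_0=\infty$. Then (A1) holds for all $q$, and (A2) holds apart from the logarithmic moment. The continuous modification is $\sum_n2^{-n}\tanh(\varepsilon_{t-n}u)$. By the Borel–Cantelli lemma,
$$
\liminf_{u\downarrow0}X_0(u)/u\ge\sup_n2^{-n}\varepsilon_{-n}=\infty\quad\text{a.s.}
$$
Thus there is no differentiable modification.

**Example 3.3 (The endpoint in the dependence bound).** Let $\varepsilon_t=(\xi_t,\eta_t)$ have independent components, with $1\le\xi_t\in L^q$ and $\eta_t$ standard normal. Define $Y_t=(Z_t,V_t,W_t)$ by
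$$
Z_t=Z_{t-1}/2+\eta_t,\qquad V_t=\xi_t(Z_{t-1}+u),\qquad W_t=\sin V_{t-1}.
$$
Then (A1) and (A3) hold for every $k$, and $\partial_uW_n(0)=\xi_{n-1}\cos(\xi_{n-1}Z_{n-2})$.

For $n\ge2$, both $Z_{n-2}\pm Z^*_{n-2}$ are centred Gaussian with variance at least $32\cdot4^{-n}$. For $x\ge2^n$ this gives
$$
\mathbb E\big(\cos(xZ_{n-2})-\cos(xZ^*_{n-2})\big)^2\ge1-2e^{-16}.
$$
The difference of cosines is bounded, so its $q$-th absolute moment is also bounded below. Hence $\delta_q^{D^{(1)}}(n)^q\ge c\,\mathbb E[\xi_0^q;\xi_0\ge2^n]$, which can tend to zero arbitrarily slowly.

## 4 Application to locally stationary processes

Let $X_{t,n}=G_{\varepsilon_t}(X_{t-1,n},\dots,X_{t-p,n},\frac tn\vee0)$ for $t\le n$, with $X_{t,n}=X_t(0)$ for $t\le0$.

**Corollary 4.1 (Taylor expansion).** *Assume (L1) and (A3) with $q\ge1$. Then $\sup_u|X_0(u)|\in L^q$. For $1\le j\le\min(k,q)$, as $b\to0$,*
$$
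\sup_{\substack{1\le t\le n,\ u\in[0,1]\\|t/n-u|\le b}}\Big\|X_{t,n}-\sum_{i=0}^j\frac{(t/n-u)^i}{i!}\,\partial_u^iX_t(u)\Big\|_{q/j}=o(b^j)+O(n^{-1}).
$$

*Proof.* The first claim follows from $\sup_u|X_0(u)|\le|X_0(0)|+\int_0^1|\partial_uX_0|\,du$ and Theorem 2.4(i).

Lemma 4.5 of DRW gives $\max_t\|X_{t,n}-X_t(t/n)\|_q=O(n^{-1})$ under (L1), provided that
$$
\|G_{\varepsilon_0}(y,u)-G_{\varepsilon_0}(y,v)\|_q\le C(y)|u-v|\quad\text{with}\quad\sup_u\|C(Y_0(u))\|_q<\infty.
$$
Here $C(y)=\|\Lambda_0\|_q(1+|y|)$ is admissible. Now expand $X_t(t/n)$ by Taylor's formula with integral remainder. By Minkowski's inequality the error is at most $b^j\sup_{|v-u|\le b}\|D_0^{(j)}(v)-D_0^{(j)}(u)\|_{q/j}$, which is $o(b^j)$ uniformly in $u$. ∎

**Example 4.2 (Time-varying double autoregression).** Let
$$
G_\varepsilon(y,u)=a(u)y+\big(\omega(u)+\beta(u)y^2\big)^{1/2}\varepsilon,
$$
where $a,\omega,\beta$ are $C^k$, $\omega,\beta>0$, $\mathbb E\varepsilon_0=0$ and $\mathbb E\varepsilon_0^2=1$. Condition (A3) holds with $q=2$ and $\Lambda=C(1+|\varepsilon|)$. Also
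$$
\mathbb E|G_{\varepsilon_0}(y,u)-G_{\varepsilon_0}(y',u)|^2\le\big(a(u)^2+\beta(u)\big)|y-y'|^2.
$$
Derivative processes up to order $k$ therefore exist on the whole region $a^2+\beta<1$ of second-order stationarity.

The global Lipschitz constant is $|a|+\sqrt\beta|\varepsilon|$. Thus (L2) with $q=2$ requires $a^2+\beta+2|a|\sqrt\beta\,\mathbb E|\varepsilon_0|<1$. If $\varepsilon_0=\pm1$ and $|a|+\sqrt\beta\ge1$ at some $u$, then (L2) fails for every $q$.

## 5 Concluding remarks

For smooth recursions and $q\ge1$, the contraction that yields the stationary approximation also yields its derivative processes. Using (L1) in place of (L2) costs exactly one moment of the supremum of the first derivative, and none at a fixed $u$.

For $q<1$, smoothness is equivalent to continuity. Continuity holds under (2.2) and fails in model (3.1). We do not have a necessary and sufficient criterion for it in terms of $F$ alone. Recursions that are not $C^1$, such as threshold models, are not covered.

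## 6 Supplement: proofs

Constants $C<\infty$ and $\theta\in(0,1)$ may change from line to line. Since $\|\cdot\|_s^{s\wedge1}$ is subadditive, geometric bounds can be summed in $L^s$ for every $s>0$.

### 6.1 Proofs of Section 2

Fatou's lemma applied to difference quotients in (A1) gives $\sup_{y,u}\|\partial_yF^u_{0,n}(y)\|_q\le C\rho^n$. Since $\Phi_{t-n,t}(u)=\partial_yF^u_{t-n,t}(Y_{t-n}(u))$, independence yields
$$
\mathbb E\big[|\Phi_{t-n,t}(u)|^s\mid\mathcal F_{t-n}\big]\le(C\rho^n)^s,\qquad0<s\le q.\tag{6.1}
$$
Let $\mathbb D=\mathbb Q\cap[0,1]$.

**Lemma 6.1.** *Under (A1) and (A2) with $q\ge1$, the restriction of $Y_t$ to $\mathbb D$ is a.s. uniformly continuous.*

*Proof.* By Jensen's inequality we may take $q=1$.

*Step 1: finite variation.* Put $Y^n_t(u)=F^u_{-n,t}(0)$. The chain rule gives
$$
\partial_uY^n_0(u)=\sum_{i=0}^{n-1}\partial_yF^u_{-i,0}(Y^n_{-i}(u))\;(\partial_uF_{-i})(Y^n_{-i-1}(u),u).
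$$
Define
$$
W_{n,i}=\int_0^1|\partial_yF^u_{-i,0}(Y^n_{-i}(u))|\,(1+|Y^n_{-i-1}(u)|)\,du.
$$
Conditioning on $\mathcal F_{-i}$ shows that $\mathbb EW_{n,i}\le C\rho^i$. Fix $\kappa\in(\rho,1)$. The logarithmic moment implies that $\Lambda^\sharp=\sup_{i\ge0}\kappa^i\Lambda_{-i}$ is a.s. finite, and
$$
\int_0^1|\partial_uY^n_0|\,du\le\Lambda^\sharp\sum_{i<n}\kappa^{-i}W_{n,i}.
$$
The last sum has expectation bounded in $n$, so its lower limit is a.s. finite by Fatou's lemma. Almost surely, $Y_0^n\to Y_0$ at all points of $\mathbb D$. The total variation $V$ of $Y_0$ along $\mathbb D$ is therefore a.s. finite. By stationarity the same holds for each $Y_t$.

*Step 2: no jumps.* By Step 1, one-sided limits along $\mathbb D$ exist everywhere. Let $P_t(u)$ consist of the one-sided limits of $Y_t$ at $u$, together with $Y_t(u)$ if $u\in\mathbb D$. This set has at most three points, and $\sum_u\operatorname{diam}P_0(u)\le V$. Joint continuity of $F$ gives $P_t(u)=F^u_{0,t}(P_0(u))$ for $t\ge0$. Put
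$$
O_t=\lim_{h\downarrow0}\ \sup\{|Y_t(u)-Y_t(v)|:u,v\in\mathbb D,\ |u-v|\le h\}.
$$
By compactness of $[0,1]$,
$$
O_t\le\sup_u\operatorname{diam}P_t(u)\le\sum_{u:\ \operatorname{diam}P_0(u)>0}\operatorname{diam}F^u_{0,t}(P_0(u)).
$$
Given $\mathcal F_0$, the index set is a fixed countable set and the sets $P_0(u)$ are fixed. Hence (A1) yields $\mathbb E[O_t\mid\mathcal F_0]\le3C\rho^tV$, so $O_t\to0$ in probability. The law of $O_t$ does not depend on $t$, and thus $O_t=0$ a.s. ∎

Call finite nonnegative random variables $(b_t)_{t\le0}$ *tempered* if $e^{-\delta n}b_{-n}\to0$ a.s. for every $\delta>0$. Sums and products of tempered sequences are tempered. The sequence $(\Lambda_t)$ is tempered by the Borel–Cantelli lemma.

**Lemma 6.2.** *Let $K$ be a compact metric space. Let $B_t=B(\varepsilon_t,\varepsilon_{t-1},\dots)$ be random elements of $C(K,\mathbb R^{d\times d})$ with $\sup_K|B_t|\le\Lambda_t$, where $\mathbb E\log\Lambda_0<\infty$. Put $\Pi_{s,t}=B_t\cdots B_{s+1}$. Suppose that $\mathbb E|\Pi_{0,m}(z_0)|^q<1$ for some $m$ and some $z_0\in K$.*

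*Then $z_0$ has a neighbourhood $U$ such that, for every tempered $(b_t)$, the sequence*
$$
\sum_{n\ge0}\sup_U|\Pi_{t-n,t}|\;b_{t-n},\qquad t\le0,
$$
*is a.s. finite and tempered.*

*Proof.* For small $\eta>0$ we have $\mathbb E(|\Pi_{0,m}(z_0)|+\eta)^q<1$, and hence $\mathbb E\log(|\Pi_{0,m}(z_0)|+\eta)<0$. Put
$$
\zeta_i=\log\big(\sup_U|\Pi_{-im,-(i-1)m}|+\eta\big).
$$
These variables are bounded below by $\log\eta$, and above by integrable variables not depending on $U$. By dominated convergence we can choose $U$ so that $\mathbb E\zeta_1=-\gamma m<0$. The ergodic theorem gives $\zeta_1+\dots+\zeta_i=-\gamma mi+o(i)$ a.s.

Split $\Pi_{-n,-l}$ into complete blocks and at most $2m$ single factors. Since $\max_{i\le n}\log\Lambda_{-i}=o(n)$, we obtain
$$
\log\sup_U|\Pi_{-n,-l}|\le-\gamma(n-l)+o(n),\qquad\text{uniformly in }0\le l\le n.
$$
For each $\delta\in(0,\gamma)$, the sum at $t=-l$ is thus at most a finite random constant times $\sum_{n\ge l}e^{-\gamma(n-l)+\delta n}=Ce^{\delta l}$. ∎

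**Proof of Theorem 2.3.** If $q\ge1$, or if a continuous modification exists, each $Y_t|_{\mathbb D}$ is a.s. uniformly continuous. Its continuous extension is a fixed measurable function of $(\varepsilon_t,\varepsilon_{t-1},\dots)$ and solves (2.1) for all $u$. By uniqueness it is a modification, and we denote it again by $Y_t$. By stationarity it suffices to consider $t\le0$.

*Step 1: $R_t=\sup_u|Y_t(u)|$ is tempered.* From (A2),
$$
1+R_t\le(2\Lambda_t+|F_t(0,0)|)(1+R_{t-1}).
$$
So $h_t=\log(1+R_t)-\log(1+R_{t-1})$ has an integrable positive part. By the ergodic theorem,
$$
n^{-1}\{\log(1+R_0)-\log(1+R_{-n})\}\to\mathbb Eh_0\in[-\infty,\infty)\quad\text{a.s.}
$$
The left side tends to zero in probability by stationarity. The limit is therefore zero.

*Step 2: the first derivative.* Let $B_t(u,v)$ and $N_t(u,v)$ be the averages of $\partial_yF_t$ and $\partial_uF_t$ over the segment from $(Y_{t-1}(v),v)$ to $(Y_{t-1}(u),u)$. Both are continuous on $[0,1]^2$. They satisfy $|B_t|\le\Lambda_t$, $|N_t|\le\Lambda_t(1+R_{t-1})$ and $B_t(u,u)=A_t(u)$. Moreover,
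$$
Y_t(u)-Y_t(v)=B_t(u,v)\{Y_{t-1}(u)-Y_{t-1}(v)\}+(u-v)N_t(u,v).
$$
By (6.1), Lemma 6.2 applies at every diagonal point $(u_0,u_0)$ and gives a neighbourhood $U$. Iterate the last identity $n$ times on $U$. The remainder is at most $2\sup_U|\Pi_{t-n,t}|R_{t-n}$, which tends to zero. Hence
$$
Y_t(u)-Y_t(v)=(u-v)\sum_{n\ge0}\Pi_{t-n,t}(u,v)N_{t-n}(u,v),\qquad(u,v)\in U.
$$
The series converges uniformly, so its sum is continuous, and its supremum is tempered. Finitely many such neighbourhoods cover the diagonal. Thus $Y_t$ is $C^1$ with tempered $C^1$ norm. The same finite cover shows that
$$
\sum_{n\ge0}\sup_u|\Phi_{t-n,t}(u)|\,b_{t-n}\quad\text{is finite and tempered whenever }(b_t)\text{ is tempered.}\tag{6.2}
$$

*Step 3: higher derivatives.* Suppose that $Y_t$ is $C^j$ with tempered $C^j$ norm, where $1\le j<k$. Then $Z_t=\partial_u^jY_t$ satisfies (2.3). By (2.4) and (A2), both $A_t$ and $H_t^{(j)}$ are $C^1$ with tempered $C^1$ norms.

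Write $f[u,v]=\int_0^1f'(v+s(u-v))\,ds$. Then
$$
Z_t(u)-Z_t(v)=A_t(u)\{Z_{t-1}(u)-Z_{t-1}(v)\}+(u-v)\{A_t[u,v]Z_{t-1}(v)+H^{(j)}_t[u,v]\}.
$$
The last bracket is continuous in $(u,v)$ and has tempered supremum. Iterating as in Step 2 and using (6.2), we find that $Z_t$ is $C^1$ with tempered $C^1$ norm. By induction $Y_t$ is $C^k$.

Iterating (2.3) and using (6.2) gives (2.5) with uniform convergence. Finally, the difference of two stationary solutions of (2.3) at time $0$ equals $\Phi_{-n,0}(u)$ times a tight sequence. It therefore vanishes by (6.1). ∎

**Proof of Theorem 2.4(i).** Suppose that $\sup_u\|D_0^{(i)}(u)\|_{q/i}<\infty$ for $i<j$. Each term (2.4) is bounded by
$$
\Lambda_t(1+|Y_{t-1}|)^l\prod_r|D^{(j_r)}_{t-1}|.\tag{6.3}
$$
The factor $\Lambda_t$ is independent of the others, and $l+\sum_rj_r=j$. Hölder's inequality gives $\sup_u\|H^{(j)}_t\|_{q/j}<\infty$. By (6.1), the $n$-th term of (2.5) is $O(\rho^n)$ in $L^{q/j}$, uniformly in $u$. This proves convergence and boundedness by induction.

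Next, telescoping gives $Y_0(v)-Y_0(u)=\sum_{n\ge0}T_n$ in $L^q$, where
$$
T_n=F^u_{-n,0}\big(F_{-n}(Y_{-n-1}(v),v)\big)-F^u_{-n,0}\big(F_{-n}(Y_{-n-1}(v),u)\big).
$$
We have $\|T_n\|_q\le C\rho^n|v-u|$. So $Y_0$ is Lipschitz into $L^q$, and the family $|Y_0(v)|^q$ is uniformly integrable.

As $v\to u$, the quotient $T_n/(v-u)$ tends in probability to $\Phi_{-n,0}(u)H^{(1)}_{-n}(u)$. It is bounded by $\Lambda_0\cdots\Lambda_{-n}(1+|Y_{-n-1}(v)|)$, whose $q$-th powers are uniformly integrable by independence. The convergence therefore holds in $L^q$. Summing over $n$ identifies $D^{(1)}_0$ as the $L^q$ derivative.

Continuity in $L^{q/j}$ follows by induction on $j$. Each term of (2.5) is continuous in probability. Its $(q/j)$-th powers are uniformly integrable, by (6.3), Young's inequality, independence and $|A_t|\le\Lambda_t$. So each term is continuous in $L^{q/j}$, and the series converges in $L^{q/j}$ uniformly in $u$. ∎

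**Proof of Theorem 2.4(ii).** By (i) and interpolation, it suffices to prove geometric decay for some $s>0$. We use induction on $j$.

Condition (A1) gives $\delta_q^Y(n)\le C\rho^n$. Every derivative of $F_t$ of order between $1$ and $j$ satisfies a bound of the form (2.6), by assumption or by the mean value theorem. Hölder's inequality and the induction hypothesis then show that, for small $s$ and $t\ge1$,
$$
E_t=(A_t-A_t^*)D^{(j)*}_{t-1}+H_t^{(j)}-H_t^{(j)*}\quad\text{satisfies}\quad\sup_u\|E_t\|_s\le C\theta^t.
$$
From (2.3),
$$
D^{(j)}_n-D^{(j)*}_n=\Phi_{0,n}\big(D_0^{(j)}-D_0^{(j)*}\big)+\sum_{t=1}^n\Phi_{t,n}E_t.
$$
The bound (6.1) remains valid when we also condition on the copy of $\varepsilon_0$. The first term is thus $O(\rho^n)$ in $L^s$, and the $t$-th summand is $O(\rho^{n-t}\theta^t)$. The claim follows. ∎

**Proof of Theorem 2.4(iii).** We use the $C^k$ modification. Put
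$$
g_t(v)=1+|Y_t(v)|+|D_t^{(1)}(v)|,\qquad\mu_{t,n}(dv)=\sum_{i=0}^ng_{t-i}(v)\,dv.
$$
By (i), $\sup_v\|g_t(v)\|_q<\infty$. For $\eta\in(0,\frac12]$, to be chosen, define
$$
I_{t,n}(u)=\{v\in[0,1]:\mu_{t,n}([u\wedge v,u\vee v])\le\eta\}.
$$
The measure $\mu_{t,n}$ has no atoms and has mass at least one. Hence
$$
\mu_{t,n}(I_{t,n}(u))\ge\eta,\qquad I_{t,a+b}(u)\subset I_{t,a}(u)\cap I_{t-a,b}(u).\tag{6.4}
$$

*Step 1: a majorant for $\Phi$.* Let
$$
\bar\Phi_{s,t}(v)=\sup\big\{|(A_t(v)+E_t)\cdots(A_{s+1}(v)+E_{s+1})|:\ |E_i|\le\eta\Lambda_i\big\},
$$
where the supremum is over matrices $E_i$. Since $k\ge2$, (A3) gives $|\partial_uA_t|\le\Lambda_tg_{t-1}$. Therefore
$$
|\Phi_{t-a,t}(u)|\le\bar\Phi_{t-a,t}(v)\qquad\text{for }v\in I_{t,a}(u).\tag{6.5}
$$
The quantities $\bar\Phi$ are submultiplicative, a single step is at most $2\Lambda_t$, and
$$
\bar\Phi_{t-m,t}\le|\Phi_{t-m,t}|+\big((1+\eta)^m-1\big)\Lambda_t\cdots\Lambda_{t-m+1}.
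$$
Choose $m$ and then $\eta$ so that $C\rho^m+((1+\eta)^m-1)\|\Lambda_0\|_q^m\le\frac12$, with $C$ from (6.1). Conditioning block by block yields
$$
\mathbb E\big[\bar\Phi_{t-a,t}(v)^q\mid\mathcal F_{t-a}\big]\le(C\theta^a)^q.\tag{6.6}
$$

*Step 2: a class of random fields.* For $0<s\le q$, let $\mathcal K_s$ be the class of fields $Z_t(u)$ that admit nonnegative, jointly measurable, $\mathcal F_t$-measurable fields $z_{t,n}(v)$ with
$$
|Z_t(u)|\le\sum_{n\ge0}\ \inf_{v\in I_{t,n}(u)}z_{t,n}(v)\quad\text{for all }u,\qquad\sup_{t,v}\|z_{t,n}(v)\|_s\le C\theta^n.
$$
This class is closed under finite sums. Using (6.4), it has four further properties.

- The field $1+|Y_t|$ lies in $\mathcal K_q$. Take $z_{t,0}=2+|Y_t|$ and all other terms zero.
- If $Z\in\mathcal K_s$ and $Z'\in\mathcal K_{s'}$, then $|Z||Z'|\in\mathcal K_{s''}$, where $1/s''=1/s+1/s'$. Take $\sum_{a\vee b=n}z_{t,a}z'_{t,b}$ as the $n$-th majorant and apply Hölder's inequality.
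- If $Z\in\mathcal K_s$, then $\Lambda_tZ_{t-1}\in\mathcal K_s$. Take $\Lambda_tz_{t-1,n-1}$ for $n\ge1$ and use independence.
- If $Z\in\mathcal K_s$, then $\sum_a|\Phi_{t-a,t}||Z_{t-a}|\in\mathcal K_s$. Take $\sum_{a+b=n}\bar\Phi_{t-a,t}\,z_{t-a,b}$ and use (6.5) and (6.6).

By (2.5), (6.3) and induction on $j$, it follows that $D^{(j)}\in\mathcal K_{q/j}$.

*Step 3: the maximal inequality.* Let $Z\in\mathcal K_s$ and $r=s(q-1)/q$. By (6.4), for every $u$,
$$
\inf_{I_{0,n}(u)}z_{0,n}\le S_n:=\Big(\eta^{-1}\int_0^1z_{0,n}^r\,d\mu_{0,n}\Big)^{1/r}.
$$
Hölder's inequality with exponents $q/(q-1)$ and $q$ gives
$$
\mathbb ES_n^r\le\eta^{-1}\int_0^1\|z_{0,n}(v)\|_s^r\sum_{i=0}^n\|g_{-i}(v)\|_q\,dv\le C(n+1)\theta^{nr}.
$$
Hence $\sup_u|Z_0(u)|\le\sum_nS_n\in L^r$. Taking $Z=D^{(j)}$ and $s=q/j$ gives $r=(q-1)/j$. ∎

**Proof of Theorem 2.4(iv).** We have $\sup_u|F_0(0,u)|\le|F_0(0,0)|+\Lambda_0\in L^q$. By (2.2) and independence,
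$$
\big\|\sup_u|F^u_{-n-1,0}(0)-F^u_{-n,0}(0)|\big\|_q\le C\rho^n.
$$
The iterates thus converge uniformly a.s. to a continuous modification with $\sup_u|Y_0|\in L^q$, and Theorem 2.3(ii) applies. By (2.2), the bound (6.1) holds with $\sup_u|\Phi_{t-n,t}(u)|$ in place of $|\Phi_{t-n,t}(u)|$. The first paragraph of the proof of (i) now applies with all suprema over $u$ inside the norms. ∎

### 6.2 Proofs of Section 3

One step of (3.1) maps a function $f$ to
$$
f^+(u)=u+\varphi(f(u)+\varepsilon).
$$
Say that $f$ *rises by $\delta$ on an interval $J$* if $f(b)-f(a)\ge\delta$ for some $a<b$ in $J$. Since $\varphi'=L$ on $[w,2w]$, if $a<b$, $f(a)<f(b)$ and $[f(a),f(b)]+\varepsilon\subset[w,2w]+\mathbb Z$, then
$$
f^+(b)-f^+(a)\ge L\,(f(b)-f(a)).\tag{6.7}
$$

**Proof of Theorem 3.1(i).** As $q<1$, we can choose $L$ with $Lw=L^{1-q}/20\ge4$. Fix a nondegenerate interval $J\subset[0,1]$ with rational endpoints. For continuous $f$, the intermediate value theorem and (6.7) give two facts about rises on $J$.

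- If $f$ rises by $\delta$, then $f^+$ rises by $L\min(\delta,w/2)$ with probability at least $w/2$.
- If $f$ rises by $2$, then $f^+$ rises by $Lw\ge2$ for every $\varepsilon$. This is because $f+\varepsilon$ crosses an integer translate of $[w,2w]$ upwards.

Start from $f(u)=u$. By the first fact there is an $m$ such that, with probability at least $(w/2)^m$, the $m$-th iterate rises by $2$ on $J$. By the second fact all later iterates then do so too.

Let $f_n(u)=F^u_{-n,0}(u)$ and $\mathcal G_n=\sigma(\varepsilon_{-n+1},\dots,\varepsilon_0)$. Let $\Omega_n\in\mathcal G_n$ be the event that $f_n$ rises by $2$ on $J$. For $n\ge m$, this event contains one of probability at least $(w/2)^m$ that depends only on $\varepsilon_{-n+1},\dots,\varepsilon_{-n+m}$. Along multiples of $m$ these smaller events are independent. Thus $\Omega_n$ occurs infinitely often a.s.

On $\Omega_n$ choose, $\mathcal G_n$-measurably, rationals $a,b\in J$ with $f_n(b)-f_n(a)>1$. The field $X_{-n}$ is independent of $\mathcal G_n$, and $\mathbb P(X_{-n}(u)\ne u)\le5w$ for each $u$. So with conditional probability at least $1-10w\ge\frac12$ we have $X_{-n}(a)=a$ and $X_{-n}(b)=b$. In that case $X_0(b)-X_0(a)=f_n(b)-f_n(a)>1$.

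Let $E_J$ be the event that the oscillation of $X_0$ on $J\cap\mathbb Q$ exceeds $1$. We have shown that
$$
\mathbb P(E_J\mid\mathcal G_n)\ge\tfrac12\mathbf 1_{\Omega_n}.
$$
The left side converges a.s. to $\mathbf 1_{E_J}$ by Lévy's zero-one law, so $\mathbb P(E_J)=1$. There are countably many $J$, and every modification agrees with $X_0$ on $\mathbb D$ a.s. Its oscillation therefore exceeds $1$ on every interval, which proves (i). ∎

**Proof of Theorem 3.1(ii).** We use the smooth modification. Put $\ell=Lw$, so that $4w\le\ell\le1$.

Suppose that $f$ is continuous, $a<b$ and $f(b)-f(a)\ge\ell$. For $z\in[0,\ell]$ let $\tau(z)=\min\{u\ge a:f(u)=f(a)+z\}$. This function is increasing with values in $[a,b]$, so
$$
\int_0^{\ell-w}\{\tau(z+w)-\tau(z)\}\,dz\le w(b-a).
$$
By Markov's inequality, the set of $z\in[0,\ell-w]$ with
$$
\tau(z+w)-\tau(z)\le\frac{2w(b-a)}{\ell-w}\le\frac4L(b-a)
$$
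has measure at least $(\ell-w)/2\ge\ell/4$. With probability at least $\ell/4$, some $z$ in this set satisfies $f(a)+z+\varepsilon\in w+\mathbb Z$. By (6.7), $f^+$ then rises by $\ell$ on an interval of length at most $4(b-a)/L$.

Periodicity of $\varphi$ and uniqueness of the stationary solution give $X_0(1)=X_0(0)+1$. So the argument can be started from $f=X_0$ on $[0,1]$. After $n$ steps, with probability at least $(\ell/4)^n$, the function $X_n$ rises by $\ell$ on an interval of length at most $(4/L)^n$. With $s=jr>q-1$, stationarity gives
$$
\mathbb E\sup_u|\partial_uX_0|^s\ge\ell^s\Big(\frac{L^{s+1-q}}{20\cdot4^{s+1}}\Big)^n\qquad\text{for all }n.
$$
For large $L$ the left side is therefore infinite.

Finally, $X_0$ is bounded by a constant. The Landau–Kolmogorov inequality on $[0,1]$,
$$
|f'|_\infty^j\le C_j\big(|f|_\infty^{j-1}|f^{(j)}|_\infty+|f|_\infty^j\big),
$$
gives $\sup_u|\partial_uX_0|^j\le C(1+\sup_u|\partial_u^jX_0|)$. This proves (ii). ∎

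**Proof of Theorem 3.1(iii).** Fix $u$ and put $U_t=X_{t-1}(u)+\varepsilon_t\bmod1$. Then $U_t$ is uniform and independent of $\mathcal F_{t-1}$. The first derivative process $D_t=D_t^{(1)}(u)$ satisfies
$$
D_t=1+\varphi'(U_t)D_{t-1}.
$$
No constant solves this recursion, so $D_0$ is nondegenerate. Let $s=jr>q$ and choose $L$ so that $\lambda:=\mathbb E|\varphi'(U_0)|^s\ge L^{s-q}/20>1$.

Run the recursion with the same $U_1,\dots,U_n$ from an independent copy $D_0'$ of $D_0$. The result $D_n'$ has the law of $D_0$, and
$$
\mathbb E|D_n-D_n'|^s=\lambda^n\,\mathbb E|D_0-D_0'|^s.
$$
If $D_0$ were in $L^s$, the left side would be bounded in $n$. Hence $\mathbb E|D_0|^s=\infty$, which is the claim for $j=1$.

For $j\ge2$, (2.3) reads $D^{(j)}_t=\sum_{i=1}^j\varphi^{(i)}(U_t)Q_i$, where the $Q_i$ are $\mathcal F_{t-1}$-measurable and $Q_j=(D_{t-1})^j$. The function $\varphi'$ is nonzero and vanishes on an interval, so it solves no nontrivial homogeneous linear differential equation with constant coefficients. Thus $\varphi',\dots,\varphi^{(j)}$ are linearly independent. By homogeneity and compactness of the unit sphere, there is $c>0$ with
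$$
\mathbb E\Big|\sum_{i=1}^jx_i\varphi^{(i)}(U_0)\Big|^r\ge c|x_j|^r\qquad\text{for all }x\in\mathbb R^j.
$$
Conditioning on $\mathcal F_{t-1}$ gives $\mathbb E|D_t^{(j)}|^r\ge c\,\mathbb E|D_0|^{jr}=\infty$. ∎
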